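\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\title{The Erd\H{o}s--Fuchs error term for almost all integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set of positive integers and $R_A(n)$ the number of pairs $(a,b)\in A^2$ with $a+b\le n$. The theorem of Erd\H{o}s and Fuchs, as sharpened by Jurkat and by Montgomery and Vaughan, says that $R_A(n)=cn+o(n^{1/4})$ is impossible when $c>0$. We show that the theorem becomes false once a set of density zero may be ignored. For every $c>0$ we construct a set $A$ such that $|R_A(n)-cn|\le n^{1/4-1/1000}$ for almost all $n$. The number of exceptions up to $X$ is $O(X^{1-\delta})$ for an absolute constant $\delta>0$.
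\end{abstract}

\section{Introduction}

A word on notation comes first. The constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript shows otherwise. We write $e(t)=\exp(2\pi it)$, $|E|$ for the Lebesgue measure of $E\subset\mathbb R$, and $u*v$ for convolution on $\mathbb R$.

For a set $A$ of positive integers the \emph{representation function} and its \emph{summatory function} are
\[
r_A(n)=\#\{(a,b)\in A^2:a+b=n\},\qquad R_A(n)=\sum_{m\le n}r_A(m).
\]

P.~Erd\H{o}s and P.~Tur\'an conjectured in 1941 \cite{ET} that $R_A(n)-cn$ cannot be bounded if $c>0$. Erd\H{o}s and W.H.J.~Fuchs \cite{EF} proved that it cannot even be $o(n^{1/4}\log^{-1/2}n)$. The logarithm was removed by W.B.~Jurkat, in unpublished work, and by H.L.~Montgomery and R.C.~Vaughan \cite{MV}.

\begin{theorem}[Erd\H{o}s--Fuchs, Jurkat, Montgomery--Vaughan]\label{EFthm}
Let $c>0$. No set $A$ satisfies $R_A(n)=cn+o(n^{1/4})$.
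\end{theorem}

The exponent is the correct one. I.Z.~Ruzsa \cite{Ruzsa} constructed a set with error $O(n^{1/4}\log n)$, and Q.-H.~Yang and L.~Zhao \cite{YZ} have recently obtained $O(n^{1/4}\log^{1/2}n)$.

Theorem~\ref{EFthm} gives infinitely many $n$ with a large error. For the circle problem, on which it is modelled, much more is true. D.R.~Heath-Brown \cite{HB} showed that there the error divided by $x^{1/4}$ has a limiting distribution with a density, so that $x^{1/4}$ is its typical size. One may ask whether this too is a property of all sequences.

\begin{question}\label{main question}
Can $R_A(n)=cn+o(n^{1/4})$ hold, with $c>0$, along a set of integers of density one?
\end{question}

A.~S\'ark\"ozy and V.T.~S\'os \cite{SS} pointed out that results of Erd\H{o}s--Fuchs type may change completely if a set of density zero is neglected. They posed a problem of this kind about $r_A(n)$ itself, in connection with a theorem of Erd\H{o}s and S\'ark\"ozy \cite{ES}, and it was solved by P.~Kuang and Y.~Wang \cite{KW}. Question~\ref{main question}, which we have not seen in print, is the counterpart for the original Erd\H{o}s--Fuchs theorem. Knowing $r_A$ on a set of density one does not answer it, because the exceptional values of $r_A$ enter every later value of $R_A$.

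Our result is that the answer is yes, with a power to spare.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. For every $c>0$ there is a set $A=\{a_1<a_2<\dots\}$ of positive integers with $a_j\sim\pi j^2/(4c)$ such that
\[
|R_A(n)-cn|\le n^{1/4-1/1000}
\]
for all but $O_c(X^{1-\delta})$ of the integers $1\le n\le X$.
\end{theorem}

The proofs of Theorem~\ref{EFthm} rest on Parseval's identity and see the mean square of the error. Theorem~\ref{main} shows that low moments behave differently. Our set has $R_A(n)\ll_c n$ for all $n$, and therefore
\begin{equation}\label{low moments}
\Big(\frac1X\sum_{n\le X}|R_A(n)-cn|^p\Big)^{1/p}\ll_{c,p}X^{1/4-1/1000}\qquad(0<p\le\delta).
\end{equation}
We have not tried to optimise the saving $1/1000$. The method as it stands does not give \eqref{low moments} for $p=1$.

The plan of the paper is the following. Sect.~\ref{colouring} describes the strategy and proves a colouring lemma. Sect.~\ref{waves} introduces the oscillating functions from which the construction is assembled. In Sect.~\ref{model} we solve a continuous version of the problem and in Sect.~\ref{integers} we deduce Theorem~\ref{main}. Sect.~\ref{questions} discusses what remains open.

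\section{A method of Behrend, Alon, Moitra and Sudakov}\label{colouring}

We first describe the construction informally. A set with $R_A(n)\approx\pi n$ has density about $x^{-1/2}$ near $x$. We build it from arithmetic progressions, and there are three difficulties.

\begin{itemize}
\item The sums of two progressions are very evenly spread unless their differences resonate. Each difference will be used many times, so resonances do occur. We confine them to a sparse set of $n$ by colouring the progressions and letting only those of equal colour resonate.
\item A progression of difference about $n^{1/2}$ lying near $n$ is also added to the smallest elements of the set, where the density is large. This alone gives an error of size $n^{1/4}$ at most $n$. We cancel it by modulating the density on a short interval a little beyond $n^{1/2}$. This is possible only if few differences are in use.
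\item A few differences cannot follow the density $x^{-1/2}$. The mismatch is made up between consecutive progressions, and this creates a second, slower oscillation. It is treated by the same two devices as the first.
\end{itemize}

The colouring is supplied by the next lemma. Its proof regards an interval of integers as a multidimensional grid and uses the convexity argument of F.A.~Behrend \cite{Behrend}. The idea of combining that argument with concentration of measure and with codes of large distance is due to N.~Alon, A.~Moitra and B.~Sudakov \cite{AMS}, who used it to construct induced matchings.

\begin{lemma}\label{colour}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for all large $m$. The set $\{0,\dots,m-1\}$ can be coloured with at most $m^\varepsilon$ colours so that at most $m^{1-\eta}$ integers are sums of two distinct elements of the same colour.
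\end{lemma}

\begin{proof}
Fix an integer $B\ge2$ with $B^{\varepsilon/2}\ge16$ and let $D$ be minimal with $B^D\ge m$. Identify $\{0,\dots,B^D-1\}$ with $\{0,\dots,B-1\}^D$ by taking digits in base $B$. Let $\mu$ be the mean of the squared Euclidean norm $\|a\|^2$ on this grid. Call $a$ \emph{typical} if $\big|\|a\|^2-\mu\big|<D/8$. By Hoeffding's inequality \cite{Hoeffding} the proportion of atypical points is at most $2\exp(-D/(32B^4))$.

An integer vector $v$ with $\|v\|^2\le D$ has $\sum|v_i|\le D$, so there are at most $2^D\binom{2D}{D}\le8^D$ such vectors. We can therefore colour the grid greedily with $8^D$ colours so that distinct points of equal colour satisfy $\|a-b\|^2>D$. Refine this colouring by the parities of the $D$ digits. If $a\ne b$ are typical and have the same colour, then $x=(a+b)/2$ is a point of the grid and
\[
\|x\|^2=\tfrac12\big(\|a\|^2+\|b\|^2\big)-\tfrac14\|a-b\|^2<\mu-D/8 .
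\]
So, as an integer, $a+b$ is twice an atypical number.

For large $m$ at least half of the points are typical. If the set of typical numbers is translated by a uniformly random integer in $(-B^D,m)$, then it covers a given element of $\{0,\dots,m-1\}$ with probability at least $1/4$. Hence some $\lceil5\log m\rceil$ translates cover all these elements. Assign each element to one translate containing it, and give each translate its own $16^D$ colours. The total number of colours is $\ll16^D\log m$ and the number of monochromatic sums is $\ll B^D\exp(-D/(32B^4))\log m$. Since $B^D\le Bm$, the lemma follows.
\end{proof}

From now on $\eta$ is the constant that corresponds to $\varepsilon=1/300$.

\section{Waves and their convolutions}\label{waves}

A \emph{scale} is an integer $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant. To each scale we attach the parameters
\[
N=4^k,\quad h=2^k,\quad Q=2^{\lfloor k/200\rfloor},\quad t_1=Q^2h,\quad t_2=Q^{19}h,\quad t_3=Q^{36}h,
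\]
and for each \emph{type} $\tau\in\{1,2\}$ the lengths
\[
L_\tau=Q^{15}t_\tau,\qquad z_\tau=Q^{16}t_\tau=t_{\tau+1}/Q .
\]
All of these are powers of two, $Q^{200}\le h$ and $Q\asymp N^{1/400}$. The parameters of a second scale $\tilde k$ carry a tilde.

We give each triple $(k,\tau,\gamma)$, where $\gamma\in\{1,\dots,Q\}$ is a colour, a label
\[
\varepsilon_{k,\tau,\gamma}\in\{Q^{-7}+iQ^{-10}:0\le i<Q^2\}.
\]
At most $400Q$ triples share a value of $Q$, so the labels can be taken distinct. The \emph{frequencies} of scale $k$, type $\tau$ and colour $\gamma$ are the numbers
\[
\theta=\frac{s}{t_\tau}\,(1+\varepsilon_{k,\tau,\gamma}),\qquad s\in\mathbb Z,\quad1\le|s|\le Q^5 .
\]
There are $2Q^6$ frequencies of a given scale and type. They satisfy
\begin{equation}\label{range}
Q^{-19}/h\le|\theta|\le2Q^3/h,\qquad|\theta|L_\tau\ge Q^{15}.
\end{equation}

\begin{lemma}\label{separation}
Let $\theta$ and $\tilde\theta$ be frequencies of scales $k\le\tilde k$ that come from different quadruples $(k,\tau,\gamma,s)$. Then
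\[
|\theta-\tilde\theta|\gg Q^{-10}\max(|\theta|,|\tilde\theta|).
\]
In particular a frequency determines its scale, type and colour.
\end{lemma}

\begin{proof}
We may assume that both are positive and that their ratio lies in $[1/2,2]$. Then \eqref{range} gives $\tilde h/\tilde Q^3\le4Q^{19}h$. Hence $197\tilde k\le219k+400$ and $\tilde Q\le Q^{6/5}$. Write $\theta=\rho(1+\varepsilon)$ and $\tilde\theta=\tilde\rho(1+\tilde\varepsilon)$, where $\varepsilon,\tilde\varepsilon\le2Q^{-7}$ are the labels. Each of $\rho,\tilde\rho$ is a positive integer of size at most $Q^6$ divided by a power of two.

If $\rho\ne\tilde\rho$, then $|\rho-\tilde\rho|\ge Q^{-6}\min(\rho,\tilde\rho)$, which outweighs the effect of the labels. If $\rho=\tilde\rho$, then the two triples differ and so do their labels. In this case $|\varepsilon-\tilde\varepsilon|\ge Q^{-10}$. This is clear when $Q=\tilde Q$, and otherwise $\tilde\varepsilon\le Q^{-7}/64\le\varepsilon/64$.
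\end{proof}

\begin{definition}
Let $\theta$ be a frequency of scale $k$ and type $\tau$. A \emph{wave of frequency $\theta$} is a function $u(x)=a(x)e(\theta x)$ whose \emph{envelope} $a$ is smooth, is supported in $[0,4N]$ and satisfies $|a^{(r)}|\ll_rNL_\tau^{-r}$ for all $r\ge0$.
\end{definition}

The implied constants will be uniform over all the waves that we use. As $|\theta|\le1$, the derivative of a wave is a wave of the same frequency.

Put $f(x)=x^{-1/2}$ for $x>0$ and $f(x)=0$ otherwise. Then $f*f=\pi$ on $(0,\infty)$. For $\theta\ne0$ the improper integral
\[
\widehat f(\theta)=\int_0^\infty f(y)e(-\theta y)\,dy
\]
converges and has modulus $(2|\theta|)^{-1/2}$.

\begin{lemma}\label{wave lemma}
Let $u$ be a wave of frequency $\theta$, scale $k$ and type $\tau$.
\begin{itemize}
\item[(a)] If the envelope of $u$ is constant on $[x-L_\tau,x]$, then $f*u(x)=\widehat f(\theta)u(x)+O(N^{-1})$.
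\item[(b)] If $\tilde u$ is a wave of frequency $\tilde\theta\ne\theta$ and scale $\tilde k\in[k,10k]$, then $u*\tilde u=O(\tilde N^{-1})$ on all of $\mathbb R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have
\[
f*u(x)-\widehat f(\theta)u(x)=e(\theta x)\int_0^\infty b(y)e(-\theta y)\,dy,\qquad b(y)=\big(a(x-y)-a(x)\big)f(y).
\]
The function $b$ is smooth and vanishes for $y\le L_\tau$. It tends to zero at infinity together with its derivatives. For $y\ge L_\tau$ and $r\ge1$, the $r$th derivative of $a(x-y)f(y)$ is $\ll_rNL_\tau^{-r}$ and is supported in an interval of length $4N$. Also $\int_{L_\tau}^\infty|f^{(r)}|\ll_rL_\tau^{1/2-r}$. Thus $\int|b^{(r)}|\ll_rN^2L_\tau^{-r}$. Integrating by parts $r$ times bounds the difference by $O_r(N^2Q^{-15r})$, and we take $r$ to be a large constant.

(b) We have
\[
u*\tilde u(x)=e(\tilde\theta x)\int a(y)\,\tilde a(x-y)\,e((\theta-\tilde\theta)y)\,dy .
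\]
Let $L$ be the smaller of the two lengths $L_\tau$ and $\tilde L_{\tilde\tau}$. By Lemma~\ref{separation} and \eqref{range}, $|\theta-\tilde\theta|L\gg Q^5$. Integrating by parts $r$ times gives the bound $O_r(\tilde N^3Q^{-5r})$. Since $Q\gg\tilde N^{1/4000}$, a large constant $r$ again suffices.
\end{proof}

\section{A continuous model}\label{model}

We now construct a smooth substitute $M$ for the counting function of $A$. The function $2\sqrt x$ already has properties (i) and (ii) below. Property (iii) says that $M$ is close to a staircase with unit steps. For $2\sqrt x$ the sum in (iii) would have order $X$.

\begin{proposition}\label{continuous}
There are a constant $\delta_1>0$ and continuous functions $M,\Psi$, vanishing on $(-\infty,0]$ and smooth on $(0,\infty)$, with the following properties.
\begin{itemize}
\item[(i)] On $(0,\infty)$ we have $M'>0$, $|M-\Psi|\le1$ and $f/2\le\Psi'\le2f$. Moreover $\Psi(x)\sim2\sqrt x$.
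\item[(ii)] $M'*M(x)=\pi x+O(x^{1/7})$ for all $x\ge1$ outside a set $E$ with $|E\cap[0,X]|\ll X^{1-\delta_1}$.
\item[(iii)] Let $\omega_j,\omega_j^*$ $(j\ge1)$ be independent and uniform on $(0,1)$. Put
\[
Y_j=M^{-1}(j-1+\omega_j),\qquad Y_j^*=M^{-1}(j-1+\omega_j^*).
\]
Then for $X\ge1$,
\[
\sum_{j\le M(X)+1}\mathbb E\,|Y_j-Y_j^*|\ll X^{1-1/400}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
At each scale we define three real functions $W_k$, $U_k$ and $V_k$. Then for $x\ge0$ we set
\[
\Psi=2\sqrt x+\sum_k(W_k+U_k),\qquad M=\Psi+\sum_kV_k .
\]
The function $U_k$ makes $\Psi$ almost linear on long intervals, $V_k$ turns each linear piece into a staircase, and $W_k$ cancels the convolution of both with $f$.

\medskip
\emph{The function $W_k$.} Fix a smooth $\psi\ge0$ with integral $1$ and support in $[0,1]$. For a frequency $\theta$ of scale $k$ and type $\tau$ put
\[
w_\theta(x)=-\frac{\widehat f(\theta)}{2\pi i\theta L_\tau}\,\psi\Big(\frac{x-z_\tau}{L_\tau}\Big)e(\theta x).
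\]
This is a wave of frequency $\theta$, and an integration by parts gives
\begin{equation}\label{cancel}
\int w_\theta'(y)e(-\theta y)\,dy=-\widehat f(\theta).
\end{equation}
Let $W_k$ be the sum of the $w_\theta$ over all frequencies of scale $k$. It is real because $w_{-\theta}=\overline{w_\theta}$.

We call $[z_\tau,z_\tau+L_\tau]$ a \emph{filter interval}. For fixed $\tau$ the number $z_\tau$ at least doubles from one scale to the next, so each point lies in at most two filter intervals. From $|\theta|\ge1/t_\tau$ we get $|w_\theta|\ll Q^{-15}t_\tau^{1/2}$ and $|w_\theta'|\ll Q^{-7}z_\tau^{-1/2}$. Summing over $\theta$,
\begin{equation}\label{W bounds}
|W_k|\ll h,\qquad|W_k'|\ll f/Q,\qquad|W_k'|\ll h^{-1/2}.
\end{equation}

\medskip
\emph{The function $U_k$.} Write $\sigma=1/Q$. Let $\kappa(y)$ be the multiple of $\cos^{2Q^3}(\pi y)$ that has mean $1$. Then $0\le\kappa\ll Q^{3/2}$. Since $\cos(\pi y)\le\exp(-\pi^2y^2/2)$ for $|y|\le1/2$, we also have
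\begin{equation}\label{kappa}
\kappa(y)\le e^{-Q}\qquad\text{if }\operatorname{dist}(y,\mathbb Z)\ge\sigma .
\end{equation}
The function $T(y)=\int_0^y(\kappa-1)$ is a smoothed sawtooth. It is odd and $1$-periodic, $|T|\le1$, $T'\ge-1$, and
\begin{equation}\label{T series}
T(y)=\sum_{1\le|s|\le Q^3}c_s\,e(sy),\qquad|c_s|\le1/|s| .
\end{equation}
Choose also a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $[\sigma,1-\sigma]$, equals $1$ on $[2\sigma,1-2\sigma]$ and satisfies $|\chi^{(r)}|\ll_rQ^r$.

Divide $[N,4N]$ into $m=3N/t_3$ consecutive \emph{blocks} of length $t_3$. We have $N^{1/3}\le m\le h$, so $m^{1/300}\le Q$. Colour the blocks with at most $Q$ colours according to Lemma~\ref{colour}. Then discard every block that meets a filter interval of any scale. Only $O(1)$ filter intervals meet $[N,4N]$. They belong to scales larger than $k$, so each has length $O(N/Q)$. The discarded blocks therefore have total length $O(N/Q)$.

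Let $I=[y,y+t_3]$ be a remaining block, of colour $\gamma$. Let $\alpha$ be the largest integer multiple of $(1+\varepsilon_{k,1,\gamma})/t_1$ that does not exceed $f(y)$, and let $\beta=(1+\varepsilon_{k,2,\gamma})/t_2$. The integer in question is at most $Q^2$, and
\[
\frac1{3h}\le\alpha\le\frac1h,\qquad0\le f(y)-\alpha\le\frac2{Q^2h}.
\]
On $I$ define
\[
U_k(x)=\chi\Big(\frac{x-y}{t_3}\Big)\,\frac{f(y)-\alpha}{\beta}\,T(\beta x),
\]
and put $U_k=0$ off the remaining blocks. Then
\begin{equation}\label{U bounds}
|U_k|\le2Q^{17},\qquad|U_k'|\ll Q^{-1/2}/h .
\end{equation}
By \eqref{W bounds} and \eqref{U bounds}, the ratio $\Psi'/f$ lies in $[1/2,2]$ and tends to $1$ at infinity.

\medskip
\emph{The function $V_k$.} A \emph{segment} of the block $I$ is an interval $J=[i/\beta,(i+1)/\beta]$, with $i\in\mathbb Z$, that is contained in $[y+2\sigma t_3,\,y+(1-2\sigma)t_3]$. On a segment,
\[
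\Psi'(x)=\alpha+\big(f(x)-f(y)\big)+(f(y)-\alpha)\kappa(\beta x).
\]
Let $\Lambda_J$ be the affine function of slope $\alpha$ that agrees with $\Psi$ at the midpoint of $J$. If $\beta x-i\in[\sigma,1-\sigma]$, then \eqref{kappa} gives $|\Psi'(x)-\alpha|\le t_3/h^3+e^{-Q}$. As $t_2t_3/h^3=Q^{55}/h$, for such $x$ we obtain
\begin{equation}\label{linear}
|\Psi'(x)-\alpha|\le\sigma^2/h,\qquad|\Psi(x)-\Lambda_J(x)|\le\sigma .
\end{equation}
On $J$ define
\[
V_k(x)=(1-\sigma)\,\chi(\beta x-i)\,T\big(\Lambda_J(x)-\tfrac12\big),
\]
and put $V_k=0$ off the segments. Then $|V_k|\le1$ and $|V_k'|\ll Q^{3/2}/h$. On the support of $V_k$, \eqref{linear} and $T'\ge-1$ give
\[
M'\ge\alpha-\sigma^2/h-(1-\sigma)\alpha-O(Q/t_2)>0 .
\]
Off these supports $M'=\Psi'>0$. This proves (i).

\medskip
\emph{Proof of} (ii). Put $G_k=W_k+U_k+V_k$ and $G=\sum_kG_k$. The support of $G_k$ lies in $[h,4N]$, so all the sums of convolutions below are finite at any given $x$. Since $M-G$ is the primitive of $f$,
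\begin{equation}\label{expand}
M'*M(x)=\pi x+2f*G(x)+G'*G(x)\qquad(x>0).
\end{equation}

Expand $T$ by \eqref{T series}. On a block of colour $\gamma$, the function $U_k$ involves the numbers $s\beta$ and $V_k$ involves the numbers $s\alpha$, with $1\le|s|\le Q^3$. These are frequencies of scale $k$ and colour $\gamma$, of type $2$ and type $1$ respectively. Collecting the terms of equal frequency, we write
\[
U_k+V_k=\sum_{\theta\text{ of scale }k}g_\theta .
\]
The envelope of $g_\theta$ is a constant multiple of the relevant cutoff on each block (type $2$) or on each segment (type $1$). Hence $g_\theta$ is a wave of frequency $\theta$, supported on the blocks that have the colour of $\theta$. The bound $|c_s|\le1/|s|$ gives
\begin{equation}\label{g bounds}
|g_\theta|\ll Q^{17},\qquad|g_\theta'|\ll1/h .
\end{equation}

We first remove from $G'*G$ the terms with two different frequencies. The derivative can be placed on either factor. If $\tilde k>10k$, then
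\[
|G_k*G_{\tilde k}'|\le\|G_k\|_1\|G_{\tilde k}'\|_\infty\ll h^3\tilde h^{-1/2}\le2^{-\tilde k/5}.
\]
For a given $\tilde k$, the scales $k$ with $k\le\tilde k\le10k$ give $O(\tilde k\tilde Q^{12})$ pairs of different frequencies. Each pair contributes $O(\tilde N^{-1})$ by Lemma~\ref{wave lemma}(b). Both bounds are summable over the scales, so \eqref{expand} becomes
\begin{equation}\label{resonant}
M'*M(x)-\pi x=\sum_\theta\Big(2(f+w_\theta')*g_\theta+(2f+w_\theta')*w_\theta+g_\theta'*g_\theta\Big)(x)+O(1).
\end{equation}
We treat the three terms in turn, placing certain $x$ in the exceptional set $E$ as we go. Fix a scale $k$ and a type $\tau$.

For the first term, consider the points at which the envelope of some $g_\theta$ of this scale and type has non-zero derivative. They are covered by $O(N/t_{\tau+1})$ intervals of length $O(t_{\tau+1}/Q)=O(z_\tau)$, near the ends of the segments if $\tau=1$ and of the blocks if $\tau=2$. Put $x$ in $E$ if $[x-2z_\tau,x]$ contains such a point. This adds to $E$ a subset of $[N,5N]$ of measure $O(N/Q)$. For any other $x$ all these envelopes are constant on $[x-2z_\tau,x]$. As $w_\theta$ is supported in $[0,2z_\tau]$, \eqref{cancel} gives $w_\theta'*g_\theta(x)=-\widehat f(\theta)g_\theta(x)$. By Lemma~\ref{wave lemma}(a),
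\[
(f+w_\theta')*g_\theta(x)=O(N^{-1}).
\]

For the second term, put in $E$ the intervals $[z_\tau,z_\tau+2L_\tau]$ and $[2z_\tau,2z_\tau+2L_\tau]$. Their total length is $4z_\tau/Q\ll z_\tau^{1-1/400}$, because $z_\tau\le N$. For any other $x$ we have $w_\theta'*w_\theta(x)=0$. Also $w_\theta$ vanishes on $[x-L_\tau,x]$, so $f*w_\theta(x)=O(N^{-1})$ by Lemma~\ref{wave lemma}(a). There are $4Q^6$ frequencies of scale $k$, so outside $E$ the first two terms of \eqref{resonant} contribute $O(1)$ in total.

For the third term, put in $E$ the sumset $I+I'$ of every two distinct blocks of scale $k$ that have the same colour. By Lemma~\ref{colour} this adds a subset of $[2N,8N]$ of measure at most $2t_3m^{1-\eta}\ll N^{1-\eta/3}$. Each $g_\theta$ lives on blocks of one colour. So for $x\notin E$ the only contribution to $\sum_\theta g_\theta'*g_\theta(x)$ comes from convolving a block that contains $x/2$ with itself. At most $4Q^3$ of the $g_\theta$ are non-zero on that block. With the parameters of its scale, \eqref{g bounds} bounds the contribution by
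\[
O\big(Q^3\cdot t_3\cdot Q^{17}/h\big)=O(Q^{56})=O(x^{1/7}).
\]

Summing the measures of the exceptional pieces over the scales gives (ii) with $\delta_1=\min(1/400,\eta/3)$.

\medskip
\emph{Proof of} (iii). Both $Y_j$ and $Y_j^*$ lie in the \emph{cell} $C_j=\{x\ge0:j-1\le M(x)\le j\}$. By (i), a cell that meets $[N,4N]$ has length $O(h)$. The \emph{core} of a segment $J$ is the part where $\beta x-i\in[2\sigma,1-2\sigma]$.

Suppose first that $C_j$ lies in the core of a segment $J$ of scale $k$. Put $S(v)=v+(1-\sigma)T(v-\frac12)$. Then $|M-S(\Lambda_J)|\le\sigma$ on $C_j$, by \eqref{linear}. The function $S$ fixes every integer and
\[
S'(v)=\sigma+(1-\sigma)\kappa(v-\tfrac12)>0 .
\]
So \eqref{kappa} shows that $S(j-\frac12-\sigma)\le j-1+\sigma$ and $S(j-\frac12+\sigma)\ge j-\sigma$. It follows that $|\Lambda_J(Y_j)-(j-\frac12)|\le\sigma$ whenever $3\sigma<\omega_j<1-3\sigma$. Thus, with probability $1-O(\sigma)$, both $Y_j$ and $Y_j^*$ lie in one fixed interval of length $2\sigma/\alpha$. Therefore $\mathbb E|Y_j-Y_j^*|\ll h/Q$. There are $O(h)$ such cells at scale $k$, and together they contribute $O(N/Q)$.

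For any other cell we use $|Y_j-Y_j^*|\le|C_j|$. The complement of the cores in $[N,4N]$ has measure $O(N/Q)$ and consists of $O(N/t_2)$ intervals. The cells that meet it have total length $O(N/Q+Nh/t_2)=O(N/Q)$. The cells that meet $[0,4^{k_0}]$ contribute $O(1)$. Summing over the scales with $N\le X$ proves (iii).
\end{proof}

\section{Sets of integers}\label{integers}

It remains to replace $M$ by a sequence. As in Ruzsa's construction \cite{Ruzsa}, we choose one random point from each cell. Property (iii) is what makes the resulting fluctuation smaller than $x^{1/4}$. We measure it with the following inequality \cite{EfronStein,Steele}.

\begin{lemma}[Efron--Stein, Steele]\label{ESineq}
Let $Z$ be a square-integrable function of finitely many independent random variables. Let $Z_j$ be obtained from $Z$ by replacing the $j$th variable with an independent copy. Then $\operatorname{Var}Z\le\frac12\sum_j\mathbb E(Z-Z_j)^2$.
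\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y_1<Y_2<\dots$ be the random points of Proposition~\ref{continuous} and put
\[
Z(x)=\#\{(i,j):Y_i+Y_j\le x\}.
\]
The point $Y_j$ has density $M'$ on its cell, so $M'*M(x)=\sum_{i,j}\mathbb P(Y_i+Y_j^*\le x)$. This differs from $\mathbb EZ(x)$ only in terms with $i=j$ and $x/2\in C_j$. Hence
\begin{equation}\label{mean}
\mathbb EZ(x)=M'*M(x)+O(1).
\end{equation}

Let $N=4^k$ and $h=2^k$. By property (i),
\begin{equation}\label{location}
j-2\le\Psi(Y_j)\le j+1 .
\end{equation}
In particular $O(h)$ of the points lie in $[0,4N]$, and $i\ll\sqrt{Y_i+h}$. The number of points in an interval $[Y_i,Y_i+O(h)]$ is $\ll1+h/\sqrt{Y_i+h}\ll1+h/i$. So there are $O(h\log N)$ pairs of points in $[0,4N]$ at distance $O(h)$ from each other.

For $x\le4N$, the variable $Z(x)$ depends only on the $Y_j$ with $j\le M(4N)+1$. For such $j$ let $K_j$ be the closed interval between $Y_j$ and $Y_j^*$. It has length $O(h)$. Replacing $Y_j$ by $Y_j^*$ changes $Z(x)$ by at most
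\[
2\,\#\{i\ne j:Y_i\le4N,\ x\in Y_i+K_j\}+\mathbf 1_{K_j}(x/2).
\]
Two intervals $Y_i+K_j$ and $Y_{i'}+K_j$ meet only if $|Y_i-Y_{i'}|\le|K_j|$. The square of the last display therefore has integral $O(|K_j|\,h\log N)$ in $x$. Lemma~\ref{ESineq}, property (iii) and \eqref{mean} now give
\[
\mathbb E\int_N^{4N}|Z(x)-M'*M(x)|^2\,dx\ll N^{3/2-1/400}\log N .
\]
By Markov's inequality and the Borel--Cantelli lemma we can fix an outcome in which the integral is at most $k^3N^{3/2-1/400}$ for all large $k$. The set of $x\in[N,4N]$ with $|Z(x)-M'*M(x)|>N^{1/4-1/900}$ then has measure at most $k^3N^{1-1/3600}$. Put $\delta=\min(\delta_1,1/4000)$. Together with property (ii) this shows that
\begin{equation}\label{real version}
Z(x)=\pi x+O(x^{1/4-1/900})
\end{equation}
for all $x\ge1$ outside a set $E'$ with $|E'\cap[0,X]|\ll X^{1-\delta}$.

Finally let $\lambda=c/\pi$ and define
\[
a_j=\max_{i\le j}\big(\lceil Y_i/\lambda\rceil+j-i\big).
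\]
This is a strictly increasing sequence of positive integers, and we take $A=\{a_1,a_2,\dots\}$. By \eqref{location} and property (i), $Y_j\sim j^2/4$ and $Y_{j+4}-Y_j\to\infty$. Hence $j-i-(Y_j-Y_i)/\lambda$ is bounded above for $i\le j$, and there is $D=D(c)$ with $|\lambda a_j-Y_j|\le D$ for all $j$. Thus $a_j\sim\pi j^2/(4c)$ and
\[
Z(\lambda n-2D)\le R_A(n)\le Z(\lambda n+2D).
\]
For all but $O_c(X^{1-\delta})$ integers $n\le X$, each of the intervals $[\lambda n-2D-1,\lambda n-2D]$ and $[\lambda n+2D,\lambda n+2D+1]$ contains a point $x\ge1$ outside $E'$. As $Z$ is non-decreasing, \eqref{real version} gives $R_A(n)=cn+O_c(n^{1/4-1/900})$ for these $n$. The error is at most $n^{1/4-1/1000}$ once $n$ is large.
\end{proof}

\section{The error term when no integer is neglected}\label{questions}

The construction makes no attempt to control the error on the exceptional set. Some large errors must be there, by Theorem~\ref{EFthm}. We know from \eqref{low moments} that they do not affect very small moments. The most natural case lying between this and the mean square is left open.

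\begin{question}
Are there a set $A$ and a constant $c>0$ such that $\sum_{n\le X}|R_A(n)-cn|=o(X^{5/4})$?
\end{question}

A positive answer along the present lines would need a cheaper way to cancel the contribution of the smallest elements of $A$. The function $W_k$ serves integers of size $N$, but it is placed near $N^{1/2}$, where a much smaller error is permitted.

It would also be interesting to know how far the exponent in Theorem~\ref{main} can be lowered.

\begin{question}
What is the infimum of the $\vartheta$ for which some set $A$ and some $c>0$ satisfy $R_A(n)=cn+O(n^\vartheta)$ along a set of density one?
\end{question}

We have shown that the infimum is less than $1/4$. We do not know whether it is positive.

\end{document}
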